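\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ehz}{c_{\mathrm{EHZ}}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{maincor}{\sc Corollary}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}

\title{On the Gromov width of convex bodies with cyclic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a convex body in $\C^n$ is invariant under multiplication by $e^{2\pi i/k}$, $k\geq 3$, then its Ekeland--Hofer--Zehnder capacity is at most $1+e^{-k/38}$ times its Gromov width, whatever the dimension. In particular, a symmetry of order at least $40\log n$ forces Viterbo's lower bound for the volume to hold up to a factor which tends to $1$ as $n\to\infty$.
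\end{abstract}

\section*{Introduction}

\paragraph{The main theorem.} Let $\langle\cdot,\cdot\rangle$ be the real Euclidean product on $\C^n$ and let $\omega_0(u,v)=\langle iu,v\rangle$. The \textit{Gromov width} $c_B(K)$ of a convex body $K\subset\C^n$ is the supremum of the numbers $\pi r^2$ such that some symplectomorphism of $(\C^n,\omega_0)$ maps the ball of radius $r$ into $K$. The \textit{Ekeland--Hofer--Zehnder capacity} $\ehz(K)$ is the least action of a generalized closed characteristic on $\partial K$. One always has $c_B(K)\leq\ehz(K)$, see \cite{hz}.

Viterbo \cite{vit} conjectured that the \textit{systolic ratio}
\[
\rho(K):=\frac{\ehz(K)^n}{n!\,\mathrm{vol}(K)}
\]
is at most $1$. The strong form of the conjecture predicted that $c_B(K)=\ehz(K)$. Haim-Kislev and Ostrover \cite{ho} disproved both statements. Both are true, however, for bodies which are invariant under all unit complex scalars \cite{ghr}. This led to the question of how much symmetry they require, see \cite{ho} and the introduction of \cite{ct}. We show that for finite groups of scalars the possible failure of the strong conjecture is exponentially small in the order of the group, uniformly in the dimension.

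\begin{mainthm}\label{main}
Let $n\geq 1$ and $k\geq 3$. If $K\subset\C^n$ is a convex body with $e^{2\pi i/k}K=K$, then
\[
c_B(K)\leq \ehz(K)\leq \bigl(1+e^{-k/38}\bigr)\,c_B(K).
\]
\end{mainthm}

No smoothness or curvature assumption is made on $\partial K$.

\paragraph{Consequences concerning Viterbo's inequality.} Passing from capacities to volumes raises every error to the $n$-th power. Since the error in Theorem \ref{main} is exponentially small, a symmetry of logarithmic order still gives an asymptotically sharp volume bound.

\begin{maincor}\label{cor}
Under the assumptions of Theorem \ref{main}, $\rho(K)\leq\exp(ne^{-k/38})$. In particular, if $k\geq 40\log n$ then $\rho(K)\leq\exp(n^{-1/19})$.
\end{maincor}

Thus a body with this symmetry which violates Viterbo's inequality by a fixed factor must have dimension exponential in $k$.

\paragraph{Discussion of previous results.} Gutt, Hutchings and Ramos \cite{ghr}, following an argument of Ostrover, compare an invariant body with its largest inscribed round ball. This gives the bound of Theorem \ref{main} with the constant
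\[
\gamma_k:=\frac{k}{\pi}\tan\frac{\pi}{k}=1+\frac{\pi^2}{3k^2}+O(k^{-4}).
\]
The regular $k$-gon shows that linear embeddings cannot do better. The resulting estimate $\rho(K)\leq\gamma_k^n$ is asymptotically sharp only if $k/\sqrt n\to\infty$.

In dimension four, Chaidez and Tanny \cite{ct} proved Viterbo's inequality for bodies which are invariant under the quaternion group, and improved the volume bound for bodies with $iK=K$. The equality $c_B=\ehz$ is known in a $C^3$-neighborhood of the four-dimensional ball, by work of Edtmair \cite{edt}, and in a $C^2$-neighborhood of the ball in each dimension, by work of Abbondandolo, Benedetti and Edtmair \cite{abe}. These local results do not apply here, because a finite symmetry gives no upper bound on the curvature. The equality is also known for the Lagrangian product of a centrally symmetric body with its polar \cite{oai}.

\paragraph{The error term.} Theorem \ref{main} falls short of a complete answer to the symmetry question. We do not know whether there is a fixed $k$ for which the error can be removed in all dimensions, even for the volume inequality. We have not optimized the constant $38$, and our bound is smaller than $\gamma_k$ only when $k$ exceeds roughly $400$.

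\paragraph{Sketch of the proof of Theorem \ref{main}.} Rescale $K$ so that $\ehz(K)=\pi$, and let $H$ be half the square of its gauge. A function $G$ whose gradient has Lipschitz constant $\lambda<1$ generates the symplectic map $m-i\nabla G(m)\mapsto m+i\nabla G(m)$. This map sends the unit ball into $K$ provided that
\[
H(m+i\nabla G(m))-\tfrac12|m-i\nabla G(m)|^2\leq 0.
\]
We solve this Hamilton--Jacobi inequality approximately, by alternating two operations.

Suppose that $G$ solves it up to an error $\eta|m|^2$. First we move the paraboloids lying below $G$ by a controlled evolution for a time at most $2\pi/k$, and take their supremum $u$. Clarke's dual action principle \cite{cla} implies that $u$ satisfies the inequality with no error. The function $u$ differs from $G$ by $O(\eta/k)|m|^2$, but it is only semiconvex. We then replace $u$ by a semiconcave envelope. This restores the regularity and creates a new error $\eta/e$, while $\lambda$ grows by $12\pi/k$. The process can be repeated about $k/(12\pi)$ times before $\lambda$ reaches $1$.

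The first operation is a variant of the Lax--Oleinik construction of weak KAM theory. The second uses the regularization of Lasry and Lions \cite{ll} and the convex envelope argument of Alvarez, Lasry and Lions \cite{all}. Bernard \cite{ber} combined related ideas to construct $C^{1,1}$ subsolutions for Tonelli Hamiltonians. Our Hamiltonian is a difference of two convex functions of the momentum, and this is the source of the error.

\paragraph{Structure of the paper.} Section \ref{sec:clarke} derives two consequences of Clarke's principle, and Section \ref{sec:gen} reduces the embedding problem to the Hamilton--Jacobi inequality. Section \ref{sec:par} studies moving paraboloids. The two operations are carried out in Sections \ref{sec:exact} and \ref{sec:reg}, and they are iterated in Section \ref{sec:proof}.

\numberwithin{equation}{section}

\section{The dual action inequality}\label{sec:clarke}

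From now on, $K$ is as in Theorem \ref{main} and is rescaled so that $\ehz(K)=\pi$. We set
\[
\tau:=2\pi/k,\qquad \zeta:=e^{i\tau}.
\]
The origin is the average of the orbit of any interior point, so it is an interior point of $K$. Let $\|\cdot\|_K$ be the gauge of $K$ and $h_K$ its support function. The functions
\[
H(x):=\tfrac12\|x\|_K^2,\qquad L(v):=\tfrac12h_K(v)^2
\]
are convex, positively $2$-homogeneous and $\zeta$-invariant, and
\begin{equation}\label{fenchel}
H(x)=\sup_{v\in\C^n}\bigl(\langle v,x\rangle-L(v)\bigr).
\end{equation}

The only property of $\ehz$ that we need is the following inequality, which is part of Clarke's principle. See \cite{cla,hz}, and \cite{ao} for non-smooth bodies. Every closed Lipschitz curve $z:[0,T]\to\C^n$ satisfies
\begin{equation}\label{clarke}
\ehz(K)\cdot\frac12\int_0^T\omega_0(z,\dot z)\,dt\leq\frac14\Bigl(\int_0^T h_K(-i\dot z)\,dt\Bigr)^2 .
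\end{equation}

\begin{lem}\label{twisted}
If $x:[0,\tau]\to\C^n$ is Lipschitz and $x(\tau)=\zeta x(0)$, then
\[
\frac12\int_0^\tau\omega_0(x,\dot x)\,dt\leq\int_0^\tau L(-i\dot x)\,dt .
\]
\end{lem}

\begin{proof}
The rule $x(t+\tau)=\zeta x(t)$ extends $x$ to a closed curve on $[0,2\pi]$. By \eqref{clarke} and the Cauchy--Schwarz inequality,
\[
\frac{\pi k}{2}\int_0^\tau\omega_0(x,\dot x)\,dt\leq\frac{k^2\tau}{4}\int_0^\tau h_K(-i\dot x)^2\,dt=\pi k\int_0^\tau L(-i\dot x)\,dt.\qedhere
\]
\end{proof}

The next lemma is the linear estimate from \cite{ghr}. It is the starting point of our iteration.

\begin{lem}\label{linear}
We have $\|x\|_K^2\leq\gamma_k|x|^2$ for all $x\in\C^n$, and $\gamma_k\leq 1+6/k^2<2$.
\end{lem}

\begin{proof}
Given $v\in\C^n$, consider the regular polygon with consecutive edges $iv,i\zeta v,\dots,i\zeta^{k-1}v$. It has symplectic area $k|v|^2/(4\tan(\pi/k))$, and for this curve the right-hand side of \eqref{clarke} equals $k^2h_K(v)^2/4$. Hence $h_K(v)^2\geq|v|^2/\gamma_k$, which is equivalent to the first claim. The function $(\tan\theta-\theta)/\theta^3$ is increasing on $(0,\pi/2)$, so $k^2(\gamma_k-1)\leq 9(\gamma_3-1)<6$.
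\end{proof}

In particular, the gauge of $K$ is $\sqrt2$-Lipschitz, and therefore
\begin{equation}\label{lipH}
|H(x)-H(x')|\leq(|x|+|x'|)\,|x-x'|\qquad\forall x,x'\in\C^n.
\end{equation}

\section{Generating functions}\label{sec:gen}

For $m,p\in\C^n$ we set
\[
F(m,p):=H(m+ip)-\tfrac12|m-ip|^2 .
\]

\begin{defn}
Let $0\leq\lambda\leq1$ and $\eta>0$. A function $G:\C^n\to\R$ is \emph{$(\lambda,\eta)$-admissible} if it is positively $2$-homogeneous, $\zeta$-invariant and differentiable, its gradient is $\lambda$-Lipschitz, and
\[
F(m,\nabla G(m))\leq\eta|m|^2\qquad\forall m\in\C^n .
\]
\end{defn}

Such a function satisfies $G(0)=0$, $|\nabla G(m)|\leq\lambda|m|$ and
\begin{equation}\label{taylor}
|G(m')-G(m)-\langle\nabla G(m),m'-m\rangle|\leq\tfrac{\lambda}{2}|m'-m|^2 .
\end{equation}
By Lemma \ref{linear}, the zero function is $(0,3/k^2)$-admissible.

\begin{prop}\label{embed}
If there is a $(\lambda,\eta)$-admissible function with $\lambda<1$, then
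\[
c_B(K)\geq\pi\Bigl(1+\frac{2\eta}{(1-\lambda)^2}\Bigr)^{-1}.
\]
\end{prop}

\begin{proof}
Let $G$ be such a function. By the contraction principle, the maps $\Phi^\pm:=\mathrm{id}\pm i\nabla G$ are homeomorphisms of $\C^n$ with $(1-\lambda)^{-1}$-Lipschitz inverses. Set $\Theta:=\Phi^+\circ(\Phi^-)^{-1}$. If $y=\Phi^-(m)$, then $|y|\geq(1-\lambda)|m|$, and hence
\[
\|\Theta(y)\|_K^2\leq|y|^2+2\eta|m|^2\leq C|y|^2,\qquad C:=1+\frac{2\eta}{(1-\lambda)^2}.
\]
So $\Theta$ maps the closed ball of any radius $r<C^{-1/2}$ into the interior of $K$.

Let $G_\epsilon$ be the convolution of $G$ with a smooth probability density supported in the ball of radius $\epsilon$. Its Hessian $S$ has operator norm at most $\lambda$, so the maps $\Phi^\pm_\epsilon:=\mathrm{id}\pm i\nabla G_\epsilon$ are diffeomorphisms of $\C^n$. Since $S$ is symmetric,
\[
\omega_0(u\pm iSu,\,v\pm iSv)=\omega_0(u,v)+\omega_0(Su,Sv).
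\]
Thus $\Phi_\epsilon^+$ and $\Phi_\epsilon^-$ pull $\omega_0$ back to the same form, and $\Theta_\epsilon:=\Phi^+_\epsilon\circ(\Phi^-_\epsilon)^{-1}$ is a symplectomorphism. From $|\nabla G_\epsilon-\nabla G|\leq\epsilon$ we get $|\Theta_\epsilon-\Theta|\leq2\epsilon/(1-\lambda)$. For small $\epsilon$, therefore, $\Theta_\epsilon$ maps the ball of radius $r$ into $K$.
\end{proof}

\section{Moving paraboloids}\label{sec:par}

A \textit{paraboloid of curvature} $\kappa\geq0$ is a real polynomial on $\C^n$ with constant Hessian $-\kappa I$. It can be written in a unique way as
\[
P(m)=s-\langle ic,m\rangle-\tfrac{\kappa}{2}|m-c|^2,\qquad c\in\C^n,\ s\in\R,
\]
because the gradient of the right-hand side is $(\kappa-i)c-\kappa m$. The points $x=m+i\nabla P(m)$ and $y=m-i\nabla P(m)$ are given by
\begin{equation}\label{xy}
x=2c+(1-i\kappa)(m-c),\qquad y=(1+i\kappa)(m-c).
\end{equation}
Setting $\beta:=\arctan\kappa$, we see that a pair $(x,y)$ arises in this way if and only if
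\begin{equation}\label{graph}
x=2c+e^{-2i\beta}y .
\end{equation}
In this case, $m=(x+y)/2$ and $\nabla P(m)=-i(x-y)/2$.

A \textit{moving paraboloid} is a continuous family $(P_t)_{t\in[0,T]}$ of paraboloids whose parameters solve
\begin{equation}\label{ode}
\dot c=\tfrac12 iv,\qquad\dot\kappa=\tfrac12(1+\kappa^2),\qquad\dot s=\tfrac12\bigl(\langle v,c\rangle-L(v)\bigr)
\end{equation}
for some piecewise constant $v:[0,T]\to\C^n$, which we call the \textit{control}. Note that $\dot\beta=1/2$. If $\kappa(0)+T\leq1$, then the solution exists on $[0,T]$ for every control, and $\kappa(0)\leq\kappa(t)\leq\kappa(0)+t$. At the jumps of $v$, time derivatives are understood to be one-sided.

\begin{lem}\label{hj}
Let $(P_t)$ be a moving paraboloid with control $v$, and set $x=m+i\nabla P_t(m)$ and $y=m-i\nabla P_t(m)$. Then
\[
2\,\partial_tP_t(m)=\langle v,x\rangle-L(v)-\tfrac12|y|^2\leq F(m,\nabla P_t(m)).
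\]
\end{lem}

\begin{proof}
By \eqref{ode},
\begin{align*}
2\,\partial_tP_t(m)&=2\dot s-2\langle i\dot c,m\rangle+2\kappa\langle m-c,\dot c\rangle-\dot\kappa\,|m-c|^2\\
&=\langle v,\,c+m-i\kappa(m-c)\rangle-L(v)-\tfrac12(1+\kappa^2)|m-c|^2 .
\end{align*}
The identity now follows from \eqref{xy}, and the inequality from \eqref{fenchel}.
\end{proof}

The next lemma brings in the exact value of $\ehz(K)$. It says that, up to the symmetry, no control can raise a paraboloid over a time interval of length $\tau$.

\begin{lem}\label{return}
Every moving paraboloid $(P_t)_{t\in[0,\tau]}$ satisfies $P_\tau(\zeta m)\leq P_0(m)$ for all $m\in\C^n$.
\end{lem}

\begin{proof}
For $y_0\in\C^n$, consider the curves
\[
x(t):=2c(t)+e^{-2i\beta(0)}y_0,\qquad y(t):=e^{it}y_0 .
\]
Since $\zeta\neq1$, we can choose $y_0$ so that $x(\tau)=\zeta x(0)$. We also have $y(\tau)=\zeta y(0)$ and $\dot x=iv$. As $\dot\beta=1/2$, the pair $(x(t),y(t))$ satisfies \eqref{graph} for every $t$. Hence the curves $m:=(x+y)/2$ and $p:=-i(x-y)/2$ satisfy
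\[
p(t)=\nabla P_t(m(t)),\qquad m(\tau)=\zeta m(0),\qquad p(\tau)=\zeta p(0).
\]
Using Lemma \ref{hj} and the identities $\langle v,x\rangle=\omega_0(x,\dot x)$ and $\omega_0(y,\dot y)=|y|^2$, we compute
\begin{align*}
(\partial_tP_t)(m(t))&=\tfrac12\omega_0(x,\dot x)-\tfrac12L(v)-\tfrac14|y|^2,\\
\langle p,\dot m\rangle&=-\tfrac14\omega_0(x-y,\dot x+\dot y)=-\tfrac14\omega_0(x,\dot x)+\tfrac14|y|^2-\tfrac14\tfrac{d}{dt}\omega_0(x,y).
\end{align*}
We add these identities and integrate. The function $\omega_0(x,y)$ takes the same value at $0$ and at $\tau$, so
\[
P_\tau(\zeta m(0))-P_0(m(0))=\frac12\int_0^\tau\Bigl(\tfrac12\omega_0(x,\dot x)-L(-i\dot x)\Bigr)dt\leq0
\]
by Lemma \ref{twisted}. The function $P_\tau(\zeta\,\cdot)-P_0$ is concave, because $\kappa(\tau)\geq\kappa(0)$. Its gradient at $m(0)$ is $\zeta^{-1}p(\tau)-p(0)=0$. So it attains its maximum at $m(0)$, and the lemma follows.
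\end{proof}

\section{From approximate to exact subsolutions}\label{sec:exact}

In this section and the next one, $G$ is a $(\lambda,\eta)$-admissible function and we assume that
\begin{equation}\label{small}
\tau\leq\tfrac1{30},\qquad\eta\leq\tfrac14,\qquad\lambda+6\tau\leq1 .
\end{equation}
Let $\mathcal P$ be the set of moving paraboloids $(P_t)_{t\in[0,\tau]}$ such that $P_0$ has curvature $\lambda$ and $P_0\leq G$.

\begin{lem}\label{barrier}
Every $(P_t)\in\mathcal P$ satisfies $P_t(m)\leq G(m)+\eta t|m|^2$ on $[0,\tau]\times\C^n$.
\end{lem}

\begin{proof}
Let $0<\epsilon\leq\eta/30$ and set
\[
W_t(m):=G(m)+(\eta t+\epsilon)|m|^2+\epsilon(1+t).
\]
It suffices to show that the set $\{(t,m)\mid P_t(m)\geq W_t(m)\}$ is empty. The functions $P_t-G$ are concave, and their values and gradients at the origin are bounded uniformly in $t$. Hence this set is compact.

Assume that it is not empty, and choose a point $(t,m)$ in it with $t$ minimal. Then $t>0$, and $P_t\leq W_t$ with equality at $m$. Writing $p:=\nabla G(m)$ and $\delta:=\eta t+\epsilon\leq\eta/15$, we obtain
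\[
\nabla P_t(m)=p+2\delta m,\qquad\partial_t^-P_t(m)\geq\eta|m|^2+\epsilon,
\]
where $\partial_t^-$ is the left derivative. The vectors $m\pm ip$ have norm at most $2|m|$, and the vectors $m\pm i(p+2\delta m)$ have norm at most $3|m|$. By \eqref{lipH}, replacing $p$ by $p+2\delta m$ changes the first term of $F(m,p)$ by at most $10\delta|m|^2$. It changes the second term by at most $5\delta|m|^2$. Lemma \ref{hj} then yields
\[
2\eta|m|^2+2\epsilon\leq F(m,p+2\delta m)\leq(\eta+15\delta)|m|^2\leq2\eta|m|^2,
\]
which is a contradiction.
\end{proof}

\begin{prop}\label{exact}
The function
\[
u(m):=\sup\bigl\{P_t(m)\mid(P_t)\in\mathcal P,\ t\in[0,\tau]\bigr\}
\]
has the following properties:
\begin{itemize}
\item[\rm(i)] $G(m)\leq u(m)\leq G(m)+\tau\eta|m|^2$ for all $m$;
\item[\rm(ii)] $u$ is positively $2$-homogeneous and $\zeta$-invariant, and $u+\frac{\lambda+\tau}{2}|\cdot|^2$ is convex;
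\item[\rm(iii)] $F(m,\nabla u(m))\leq0$ at every point $m$ at which $u$ is differentiable.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{taylor}, $G$ is touched from below at each point by a paraboloid of curvature $\lambda$. Together with Lemma \ref{barrier}, this proves (i).

If $(P_t)\in\mathcal P$ has control $v$ and $r>0$, then the families $r^2P_t(\cdot/r)$ and $P_t(\zeta^{-1}\cdot)$ belong to $\mathcal P$, with controls $rv$ and $\zeta v$. Moreover, every $P_t$ has curvature at most $\lambda+\tau$. This proves (ii).

To prove (iii), we first show that nothing is gained by moving for a longer time. Let $(P_t)_{t\in[0,2\tau]}$ be a moving paraboloid whose restriction to $[0,\tau]$ belongs to $\mathcal P$. For $t\in[\tau,2\tau]$, Lemma \ref{return} applied on $[t-\tau,t]$ gives
\[
P_t(\zeta m)\leq P_{t-\tau}(m)\leq u(m)=u(\zeta m).
\]
Therefore,
\begin{equation}\label{long}
P_t\leq u\qquad\forall t\in[0,2\tau].
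\end{equation}

Now let $u$ be differentiable at $m$. Choose $(P^j_t)\in\mathcal P$ and $t_j\in[0,\tau]$ with $P^j_{t_j}(m)\to u(m)$. The paraboloids $P^j_{t_j}$ have curvature in $[\lambda,\lambda+\tau]$ and lie below the locally bounded function $u$, so their gradients at $m$ are bounded. After passing to a subsequence, they converge to a paraboloid $Q\leq u$ with $Q(m)=u(m)$. In particular, $\nabla Q(m)=\nabla u(m)$.

Fix $v\in\C^n$, and let $(Q_h)_{h\in[0,\tau]}$ be the moving paraboloid with $Q_0=Q$ and constant control $v$. If we replace the control of $(P^j_t)$ by $v$ from time $t_j$ on, the resulting paraboloids at time $t_j+h$ converge to $Q_h$. By \eqref{long}, we get $Q_h(m)\leq u(m)=Q_0(m)$ for all $h\in[0,\tau]$. Differentiating at $h=0$ and using Lemma \ref{hj}, we find
\[
\langle v,m+i\nabla u(m)\rangle-L(v)\leq\tfrac12|m-i\nabla u(m)|^2 .
\]
Taking the supremum over $v$ proves (iii).
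\end{proof}

\section{Restoring the regularity}\label{sec:reg}

\begin{prop}\label{step}
If there is a $(\lambda,\eta)$-admissible function and \eqref{small} holds, then there is a $(\lambda+6\tau,\eta/e)$-admissible function.
\end{prop}

\begin{proof}
Let $G$ be $(\lambda,\eta)$-admissible and let $u$ be given by Proposition \ref{exact}. Set
\[
\mu:=\lambda+6\tau\leq 1,\qquad f:=\tfrac{\mu}{2}|\cdot|^2-u .
\]
Let $g$ be the convex envelope of $f$. We claim that
\[
\widehat G:=\tfrac{\mu}{2}|\cdot|^2-g
\]
is $(\mu,\eta/e)$-admissible. This function is positively $2$-homogeneous and $\zeta$-invariant, and $\widehat G\geq u\geq G$.

The function $f$ is continuous, and $f(m)\geq(3-\eta)\tau|m|^2$ by Proposition \ref{exact} (i). Since $f$ grows superlinearly, the infimum defining its convex envelope is attained. So each $m\in\C^n$ is a finite convex combination $m=\sum_j\alpha_jm_j$, with all $\alpha_j>0$, such that
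\begin{equation}\label{comb}
g(m)=\sum_j\alpha_jf(m_j).
\end{equation}

\medskip
\noindent{\sc Step 1: Regularity.} By Proposition \ref{exact} (ii), the function $f-\frac{\mu+\lambda+\tau}{2}|\cdot|^2$ is concave. Hence, for all $h\in\C^n$,
\[
2g(m)\leq g(m+h)+g(m-h)\leq\sum_j\alpha_j\bigl(f(m_j+h)+f(m_j-h)\bigr)\leq2g(m)+(\mu+\lambda+\tau)|h|^2 .
\]
Thus the distributional Hessian of $\widehat G$ lies between $-(\lambda+\tau)I$ and $\mu I$. It follows that $\widehat G$ is differentiable and that its gradient is $\mu$-Lipschitz.

\medskip
\noindent{\sc Step 2: The error is bounded by a variance.} Fix $m$ and a combination as in \eqref{comb}, and set
\[
V:=\sum_j\alpha_j|m_j-m|^2=\sum_j\alpha_j|m_j|^2-|m|^2 .
\]
Let $\ell$ be the affine function tangent to $g$ at $m$, and let $\xi$ be its gradient. We have $\ell\leq f$, and \eqref{comb} forces $\ell(m_j)=f(m_j)$ for all $j$. A semiconcave function is differentiable wherever an affine function touches it from below. Therefore $u$ is differentiable at each $m_j$, and
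\[
p_j:=\nabla u(m_j)=\mu m_j-\xi,\qquad p:=\nabla\widehat G(m)=\mu m-\xi=\sum_j\alpha_jp_j .
\]
In particular, $(m_j-ip_j)-(m-ip)=(1-i\mu)(m_j-m)$. The convexity of $H$ and Proposition \ref{exact} (iii) give
\[
H(m+ip)\leq\sum_j\alpha_jH(m_j+ip_j)\leq\frac12\sum_j\alpha_j|m_j-ip_j|^2=\frac12|m-ip|^2+\frac{1+\mu^2}{2}\,V .
\]
Since $\mu\leq1$, we conclude that $F(m,\nabla\widehat G(m))\leq V$.

\medskip
\noindent{\sc Step 3: The variance is small.} By \eqref{comb}, we have $\widehat G(m)=\sum_j\alpha_ju(m_j)-\frac{\mu}{2}V$. By \eqref{taylor}, we have $\sum_j\alpha_jG(m_j)\leq G(m)+\frac{\lambda}{2}V$. Combining these facts with Proposition \ref{exact} (i), we obtain
\[
G(m)\leq\widehat G(m)\leq G(m)+\frac{\lambda-\mu}{2}\,V+\tau\eta\,(|m|^2+V).
\]
As $\mu-\lambda=6\tau$, this says that $(3-\eta)V\leq\eta|m|^2$. Finally, $3-\eta\geq 11/4>e$. Hence $F(m,\nabla\widehat G(m))\leq V\leq(\eta/e)|m|^2$.
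\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
With our normalization, we have to show that $c_B(K)\geq\pi/(1+e^{-k/38})$.

Assume first that $3\leq k\leq190$. The concave function $2\log k-k/38-\log6$ is positive at $k=3$ and at $k=190$, so $6/k^2\leq e^{-k/38}$ in this range. By Lemma \ref{linear}, $K$ contains a round ball of capacity $\pi/(1+6/k^2)$, and the claim follows.

Now assume that $k>190$, so that $\tau<1/30$. Set
\[
N:=\Bigl\lfloor\frac1{6\tau}\Bigr\rfloor-1\geq\frac{k}{12\pi}-2 .
\]
Starting from the $(0,3/k^2)$-admissible function $G=0$, we apply Proposition \ref{step} $N$ times. Condition \eqref{small} holds at each step. We obtain a $(\lambda,\eta)$-admissible function with
\[
1-\lambda=1-6\tau N\geq6\tau=\frac{12\pi}{k},\qquad\eta=\frac{3e^{-N}}{k^2}.
\]
Since $12\pi<38$,
\[
\frac{2\eta}{(1-\lambda)^2}\leq\frac{e^{-N}}{24\pi^2}\leq\frac{e^2}{24\pi^2}\,e^{-k/(12\pi)}\leq e^{-k/38}.
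\]
The claim now follows from Proposition \ref{embed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Symplectomorphisms preserve volume, so $c_B(K)^n\leq n!\,\mathrm{vol}(K)$. Theorem \ref{main} then gives
\[
\rho(K)\leq(1+e^{-k/38})^n\leq\exp(ne^{-k/38}).
\]
If $k\geq40\log n$, then $ne^{-k/38}\leq n^{-1/19}$.
\end{proof}

\end{document}
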